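\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\eps}{\varepsilon}

\title[Exclusion processes with a majority rule]{Metastability of
boundary driven exclusion processes with a majority rule at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the hydrostatic law of large numbers fails for the
one-dimensional symmetric exclusion process whose first site copies the
majority of its neighbors. The system alternates between two linear
profiles. We compute their stationary weights and the law of the
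switching times. For the majority of three the time scale is
$(2/\pi)N^2\log N$, whatever the rate of the boundary dynamics.
\end{abstract}

\maketitle

\section{Introduction}

The macroscopic theory of boundary driven lattice gases \cite{bdgjl15}
rests on the premise that, seen from the bulk, a boundary dynamics amounts
to one number, the density of a reservoir. For reversible boundary
dynamics this is a theorem \cite{els90}, and for the symmetric exclusion
process the nonequilibrium free energy is known \cite{dls02,bdgjl03}.

Following a question of Spohn, Erignoux, Landim and Xu \cite{elx} proved
the law of large numbers for three kinds of nonreversible boundary
dynamics: those which preserve degrees, those which depend weakly on the
configuration, and those which are speeded-up. Erignoux \cite{e18} derived
the hydrodynamic limit for the first two, and left open the case of rates
which depend strongly on the configuration. One such example is singled
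out in \cite[Remark 2.3]{elx}: the first site adopts the majority value of
the next $2p-1$ sites. It is suggested there that the left density might
then alternate between $0$ and $1$.

We prove that this is so for every $p\ge2$. The boundary does not act as a
reservoir, and the empirical measure has a random limit under the
stationary state. If the right reservoir has density $\beta$, the left
density is $1$ with probability $\beta^p/[\beta^p+(1-\beta)^p]$ and $0$
otherwise. On a time scale longer than the diffusive one, the profile
converges to a two-state Markov chain. This scale is of order $N^p$ for
$p\ge3$. The case $p=2$ is critical: the scale is $(2/\pi)N^2\log N$, and
the constant depends on no detail of the boundary dynamics. We also show
that the nonequilibrium free energy vanishes on the whole segment which
joins the two profiles. No parameter is assumed to be small.

Nonlinear boundary dynamics have also been studied when they are slowed
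down with respect to the bulk \cite{dptv,egn,lms}. The hydrodynamic limit
is then deterministic, although in \cite{lms} the limiting equation may
have several stationary solutions. Flips between two stationary phases are
known for asymmetric systems with two species of particles
\cite{efgm,gsw}. We know of no earlier result on the model examined here.

\section{Notation and Results}

Let $\Lambda_N=\{1,\dots,N-1\}$ and $\Omega_N=\{0,1\}^{\Lambda_N}$. We
identify a configuration with its set of occupied sites. Fix a window
$W=\{2,\dots,m\}$. A \emph{voting rule} is an increasing function
$\phi:\{0,1\}^W\to\{0,1\}$ such that
\[
\phi(1-\eta)\;=\;1-\phi(\eta)\;.
\]
A set $A$ is \emph{winning} if $\phi(A\cap W)=1$. Let $p$ be the smallest
size of a winning set, and $\ms W$ the family of winning sets of size $p$.
We assume that $p\ge2$, which only excludes the rules $\phi(\eta)=\eta_k$.
The example of \cite{elx} is $m=2p$,
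$\phi(\eta)=\mathbf 1\{\sum_{k\in W}\eta_k\ge p\}$.

Fix $\lambda>0$ and $\beta\in(0,1)$. For $N>m$, consider the generator
\begin{align*}
(L_Nf)(\eta)\;&=\;\lambda\,[f(V\eta)-f(\eta)]
\;+\;\sum_{k=1}^{N-2}[f(\sigma^{k,k+1}\eta)-f(\eta)]\\
&+\;\{\beta(1-\eta_{N-1})+(1-\beta)\eta_{N-1}\}\,
[f(\sigma^{N-1}\eta)-f(\eta)]\;.
\end{align*}
Here $V$ replaces $\eta_1$ by $\phi(\eta)$, $\sigma^{k,k+1}$ exchanges
$\eta_k$ and $\eta_{k+1}$, and $\sigma^{N-1}$ flips $\eta_{N-1}$. The
chain $\eta(t)$ is irreducible. Denote by $\mu_N$ its stationary state,
and let
\[
\mf m_N(\eta)\;=\;\frac1N\sum_{k\in\Lambda_N}\eta_k\,\delta_{k/N}\;,
\qquad \bar u_a(x)\;=\;a(1-x)+\beta x\;,\quad 0\le a\le1\;.
\]
Profiles are identified with measures on $[0,1]$, endowed with the weak
topology.

\begin{theorem}\label{mt1}
Under $\mu_N$, the law of $\mf m_N$ converges to
\[
\frac{(1-\beta)^p}{\beta^p+(1-\beta)^p}\;\delta_{\bar u_0}\;+\;
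\frac{\beta^p}{\beta^p+(1-\beta)^p}\;\delta_{\bar u_1}\;.
\]
\end{theorem}

For $\beta=1/2$ the particle-hole symmetry is thus spontaneously broken.
Theorem \ref{mt1} is a consequence of a dynamical statement.

\begin{theorem}\label{mt2}
Let
\[
\theta_N\;=\;\frac2\pi\,N^2\log N\quad\text{if } p=2\;,\qquad
\theta_N\;=\;\frac{N^p}{\kappa}\quad\text{if } p\ge3\;,
\]
where $\kappa=\kappa(\phi,\lambda)\in(0,\infty)$ is defined in
\eqref{sb}. Let the initial distributions be arbitrary. Every subsequence
has a further subsequence along which the finite-dimensional distributions
of $(\mf m_N(\eta(u\theta_N)):u>0)$ converge to those of
$(\bar u_{B(u)}:u>0)$. Here $B$ is a Markov chain on $\{0,1\}$ which jumps
from $0$ to $1$ at rate $\beta^p$ and from $1$ to $0$ at rate
$(1-\beta)^p$. Only the law of $B(0)$ may depend on the subsequence.
\end{theorem}

\begin{theorem}\label{mt3}
For every $a\in[0,1]$ and every neighborhood $\ms O$ of $\bar u_a$, there
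is a finite constant $C$ such that $\mu_N[\mf m_N\in\ms O]\ge N^{-C}$ for
all large $N$.
\end{theorem}

\begin{remark}
By Theorem \ref{mt3}, any large deviations rate function at speed $N$
vanishes at all the profiles $\bar u_a$. In contrast, the functional of
\cite{dls02} has a single zero.
\end{remark}

The mechanism is the following. When the left density is $0$, the
particles near the boundary have a small density of order $j$, the slope
of the profile. At a rate of order $j^p$, $p$ of them form a winning set
and create a \emph{seed} of the other phase. If the seed holds the
boundary for a time $t$, the holes reach it with slope $(\pi t)^{-1/2}$
and create seeds of their own. For $p\ge3$ their rate $t^{-p/2}$ is
integrable, and a seed survives with positive probability. For $p=2$ one
expects the suitably normalized survival probability to solve
$d\mf s/d\log t=-\mf s^2/\pi$, so that $\mf s(t)\sim\pi/\log t$. This is
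the marginal flow familiar from the Kondo problem \cite{ayh}.

The main difficulty is that this picture presupposes that seeds die. One
has to exclude a third phase in which the boundary flips at a positive
rate. We do so in Section \ref{sec4} by combining two observations. First,
disjoint sets cannot both win, so that a seed holds the boundary for a
small fraction of the time. This step was suggested by the inequality of
Moore and Shannon \cite{ms} for monotone Boolean functions. Second, a seed
which holds the boundary for a small fraction of the time dies. This is
reminiscent of the discontinuity found by Thouless \cite{th}. Sections
\ref{sec5} and \ref{sec6} derive the law $\pi/\log t$, and the theorems
are proved in Section \ref{sec7}.

\section{Graphical construction and nucleations}\label{sec3}

In Sections \ref{sec3}--\ref{sec6} we also allow $\beta\in\{0,1\}$, and
$N=\infty$, the half-line with no right reservoir. The constants $C$, $c$
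may change from line to line. They depend neither on $N$ nor on the
initial configuration.

\subsection{Labels, votes and runs}

Take independent Poisson processes of \emph{arrows}, at rate $1$ on each
bond, of \emph{votes}, at rate $\lambda$ on site $1$, and of marks at rate
$1$ on site $N-1$. Each site holds a \emph{label}, with a value $0$ or $1$
which never changes. Particles are the labels of value $1$. An arrow
exchanges two labels. At a vote, the label at site $1$ is replaced by a
newborn one, whose value $\phi(\eta(t-))$ is the \emph{outcome} of the
vote. At a mark on $N-1$, the label is replaced by a newborn one with an
independent Bernoulli value of parameter $\beta$.

This construction is monotone. Exchanging particles and holes replaces
$\beta$ by $1-\beta$, so that every statement below has a mirror version.
For $N=\infty$, $1-\eta(t)$ evolves by the same rules as $\eta(t)$. Hence,
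\begin{equation}\label{disj}
\begin{gathered}
\text{on the half-line, two processes started from disjoint sets}\\
\text{remain disjoint, and are never winning at the same time.}
\end{gathered}
\end{equation}

Let $b(t)$ be the outcome of the last vote, with $b(t)=\phi(\eta(0))$
before the first one. A \emph{run} is a maximal interval on which $b$ is
constant. It is an $i$-run if $b=i$ there. Let $R(T)$ be the number of
runs which start in $[0,T]$. A label is \emph{$\sigma$-old} if it was not
born at site $1$ after time $\sigma$. Clearly,
\begin{equation}\label{end}
\begin{gathered}
\text{a run started at time $\sigma$ ends at a vote at which $W$ contains}\\
\text{at least $p$ labels which are $\sigma$-old and have the opposite value.}
\end{gathered}
\end{equation}

The \emph{background} $\xi(t)$ is built from the same marks and the same
initial state as $\eta(t)$, with all outcomes forced to be $0$. Thus
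$\xi(t)\subset\eta(t)$, with equality until the first outcome $1$.

\subsection{Random walk estimates}

A label, traced forward or backward in time, performs a symmetric random
walk which is killed at rate $\lambda$ at site $1$ and absorbed at $N$.
Let $P_t$ be its semigroup, and $q_t(x,y)$, $x,y\in\Lambda_N$, its
symmetric kernel. The function
\[
h(x)\;=\;x-1+1/\lambda
\]
is harmonic. Put $\Psi_t(x)=E[\xi_x(t)]$ and $\Psi_t(N)=\beta$, so that
$\Psi_t=P_t\Psi_0$. Let $J(t)=(1+t)^{-1/2}+N^{-1}$. We use the classical
bounds
\begin{equation}\label{rw}
\begin{gathered}
q_t(x,y)\;\le\;\frac{Ce^{-ct/N^2}}{\sqrt{1+t}}
\Big(1\wedge\frac{x}{\sqrt{1+t}}\Big)\Big(1\wedge\frac{y}{\sqrt{1+t}}\Big)\;,\\
\Psi_t(x)\;\le\;CxJ(t)\;,\qquad |\Psi_t(x+1)-\Psi_t(x)|\;\le\;CJ(t)\;.
\end{gathered}
\end{equation}
They follow from optional stopping for $h$, from the coupling of two
neighboring walks and from the Chapman--Kolmogorov equations. Optional
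stopping and the invariance principle also give
$\Psi_{r-v}(x)\sim j\,h(x)$, for fixed $x$ and $v$, in each of the
following limits:
\begin{itemize}
\item[(i)] $N=\infty$, $\xi(0)$ is full and $r\to\infty$, with
$j=(\pi r)^{-1/2}$;
\item[(ii)] $\beta>0$, $N\to\infty$ and $r/N^2\to\infty$, uniformly in
$\xi(0)$, with $j=\beta/N$;
\item[(iii)] $\beta>0$, $N\to\infty$, $r=\delta N^2$ and $\xi(0)$ is
empty, with $j=c(\delta)/N$ for some $c(\delta)>0$.
\end{itemize}
In the three cases $j$ is of the order of $J(r)$.

Let $X(u)$ be the positions of several labels traced from a set $A$. Write
$f[X]=\prod_if(X_i)$, which is $0$ if one of them has been killed. The
generator of $X$ differs from that of independent walks only on adjacent
pairs. Therefore, with $f_u=P_{r-u}f$, the process $f_u[X(u)]$ has drift
\begin{equation}\label{drift}
-\sum_{x\le N-2:\;x,x+1\in X(u)}\{f_u(x+1)-f_u(x)\}^2\;
f_u[X(u)\setminus\{x,x+1\}]\;.
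\end{equation}
This yields Liggett's inequality \cite[Chapter VIII]{lig}: for $f\ge0$,
\begin{equation}\label{lig}
E_A\big[f[X(r)]\big]\;\le\;\prod_{x\in A}(P_rf)(x)\;.
\end{equation}
In particular, $P[A\subset\xi(r)]\le\prod_{x\in A}\Psi_r(x)$. Taking
$\xi(0)$ full and $\beta=1$,
\begin{equation}\label{old}
P[\text{all the labels in $A$ at time $r$ are $0$-old}]\;\le\;
\prod_{x\in A}CxJ(r)\;.
\end{equation}

\begin{lemma}\label{mass}
Let $D$ be a finite set and $u\ge1$. The expected number of votes after
time $u$ at which $W$ contains a label initially in $D$ and another
$0$-old label is at most $Cu^{-1}\sum_{x\in D}h(x)$.
\end{lemma}

\begin{proof}
Let $H=\sum_{x\in D}h(x)$. Trace back the labels found at two given sites
of $W$ at time $r$. By \eqref{old}, both are $(r/2)$-old with probability
at most $CJ(r)^2$. Given the marks after time $r/2$, the first one comes
from $D$ with probability at most
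$\sup_z\sum_{x\in D}q_{r/2}(z,x)\le CHr^{-1}e^{-cr/N^2}$. The product is
at most $CHr^{-2}$. Integrate over $r\ge u$.
\end{proof}

\subsection{Nucleations}

We say that $p$ labels \emph{meet} at a vote if they occupy a set of
$\ms W$ at that time. Fix $\ell>0$. A \emph{nucleation} is a pair
$(\tau,A)$, where $\tau$ is a vote and $A\in\ms W$, such that
$A\subset\xi(\tau-)$ and the labels in $A$ did not meet during
$[\tau-\ell,\tau)$. By \eqref{old}, the intensity of nucleations at time
$r$ is at most $CJ(r)^p$.

\begin{lemma}\label{int}
There are constants $\nu(A)>0$, $A\in\ms W$, which depend only on $\phi$
and $\lambda$, with the following property. In each of the limits
(i)--(iii), if $\ell\to\infty$ and $\ell\le r/2$, the intensity of the
nucleations $(r,A)$ is $(\nu(A)+o(1))\,j^p$.
\end{lemma}

\begin{proof}
Let $X(u)$ be the positions at time $r-u$ of the labels found in $A$ at
time $r$, and $\ms N_v$ the event that they do not meet for $0<u\le v$.
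The intensity is $\lambda E_A[\Psi_0[X(r)];\ms N_\ell]$. On the half-line,
by \eqref{drift}, $\nu_v(A)=\lambda E_A[h[X(v)];\ms N_v]$ decreases in
$v$. Call $\nu(A)$ its limit. For fixed $v$, by dominated convergence,
\[
\lambda\,E_A\big[\Psi_{r-v}[X(v)]\,;\,\ms N_v\big]\;=\;(\nu_v(A)+o(1))\,j^p\;.
\]
Between the times $v$ and $r$, this expectation decreases because of the
meetings and of the drift \eqref{drift}.

By \eqref{lig} and \eqref{rw}, $P_A[X(u)\subset W]\le Cu^{-3p/2}$. Hence
the meetings in $[v,\ell]$ cost at most $Cj^pv^{-2}$. To bound the drift,
let $k(x)=\sum_{y\in A}\{q_u(y,x)+q_u(y,x+1)\}$, and apply \eqref{lig} to
$f=\Psi_{r-u}+[j/k(x)]\mathbf 1_{\{x,x+1\}}$. This gives
\[
E_A\big[\Psi_{r-u}[X(u)\setminus\{x,x+1\}]\,;\,x,x+1\in X(u)\big]
\;\le\;Ck(x)^2j^{p-2}\;.
\]
Since $\sum_xk(x)^2\le C\sum_{y,z\in A}q_{2u}(y,z)\le Cu^{-3/2}$, the
drift costs at most
\[
Cj^{p-2}\int_v^ru^{-3/2}J(r-u)^2\,du\;\le\;(Cv^{-1/2}+o(1))\,j^p\;.
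\]
Letting $v\to\infty$ proves the asymptotics.

To see that $\nu(A)>0$, start $X$ on the half-line from $p$ sites of
$[n,2n]$, where $h[X]\ge cn^p$. By the same two estimates, with $h$ in
place of $\Psi$ and $n$ in place of $j$, the meetings cost at most $C$ and
the drift at most $Cn^{p-1}$. The limit is thus positive if $n$ is large.
Such a position is reached from $A$, before any vote, with positive
probability.
\end{proof}

From now on we use the following scales. Fix $\eps\in(0,1/10)$, and let
\begin{equation}\label{sc}
t\to\infty\;,\quad t\le N^2\;,\quad t\le T\le N^p(\log N)^2\;,\qquad
\ell_k=t^{1-k\eps}\;,\quad k=1,2,3\;,
\end{equation}
where $T$ is bounded by a fixed power of $t$. Nucleations are defined with
$\ell=\ell_2$. We write $t^{o(1)}$ for a quantity bounded by
$C_\delta t^\delta$ for every $\delta>0$. For instance,
$\int_t^TJ(r)^p\,dr=t^{o(1)}$. In a bound $t^{-c}$ the exponent may depend
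on $\eps$. In a bound $C\eps$ the constant does not.

We shall use \emph{locality}: in a given time interval of length
$\ell\ge\ell_3$, all the labels which visit $\{1,\dots,m\}$ stay within
distance $t^\delta\sqrt\ell$ of the origin, except with a probability
smaller than any power of $1/t$. If $\ell\le2\ell_1$ and $\delta$ is
small, this distance is $o(N)$, and the right boundary is not felt.

\begin{lemma}\label{palm}
For $r\in[t,T]$, $\ell_1\le\ell\le t/2$, $A\in\ms W$ and $x\notin A$,
\[
P[A\subset\xi(r),\ \text{the label at $x$ at time $r$ is $(r-\ell)$-old}]
\;\le\;t^{o(1)}\,x\,\ell^{-1/2}J(r)^p\;.
\]
\end{lemma}

\begin{proof}
By \eqref{old}, the $p+1$ labels are $(r-\ell)$-old with probability at
most $Cx\ell^{-(p+1)/2}$. By locality, at time $r-\ell$ the labels of $A$
lie within distance $t^\delta\sqrt\ell$ of the origin. Given the later
marks, they are particles of $\xi$ with probability at most
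$C[t^\delta\sqrt\ell\,J(r)]^p$.
\end{proof}

\begin{lemma}\label{iso}
Let $[t_1,t_2]\subset[t,T]$. The expected number of pairs of distinct
nucleations $(\tau,A)$, $(\tau',A')$, with $\tau\in[t_1,t_2]$ and
$\tau'\ge\tau$, which have a label in common or satisfy
$\tau'\le\tau+2\ell_1$, is at most $t^{-c}\int_{t_1}^{t_2}J(r)^p\,dr$. The
same bound holds for the expected number of votes in $[t_1,t_2]$ at which
$W$ contains more than $p$ particles of $\xi$.
\end{lemma}

\begin{proof}
The last assertion, which covers the case $\tau'=\tau$, follows from
\eqref{old}.

Suppose that $\tau<\tau'\le\tau+2\ell_1$ and that the second nucleation
uses a new label. Consider the votes in $(\tau,\tau+2\ell_1]$ at which $W$
contains two $\tau$-old labels, and list the positions of these labels at
time $\tau$. The list depends only on the marks after $\tau$. By
\eqref{old} its expected length is at most $C\log t$, and by locality its
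entries are at most $t^\delta\sqrt{\ell_1}$. One entry outside $A$ must be
occupied in $\xi(\tau)$. By Lemma \ref{palm} with $\ell=t/2$, such pairs
have intensity at most $t^{o(1)}(\ell_1/t)^{1/2}J(\tau)^p$.

In the remaining cases the two nucleations share a label and
$\tau'\ge\tau+\ell_2$. By Lemma \ref{mass}, such pairs have intensity at
most $C\ell_2^{-1}J(\tau)^p$.
\end{proof}

\subsection{Seeds}

For a vote $\tau$ and $A\in\ms W$, the \emph{seed} of $(\tau,A)$ is the
process $\zeta$ which starts from $A\cup\{1\}$ at time $\tau$ and uses the
later marks, the labels born at $N-1$ being given the value $0$. It is
independent of the past. We measure its time from $\tau$. Let $\bb Q$ be
the finite measure $\sum_{A\in\ms W}\nu(A)P_{A\cup\{1\}}$, where
$P_{A\cup\{1\}}$ is the law of the seed on the half-line. For a seed, set
\[
g(u)=\phi(\zeta(u))\;,\qquad I(T)=\int_0^Tg(u)\,du\;,\qquad
H(u)=\sum_{x\in\zeta(u)}h(x)\;.
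\]
As $\lambda h(1)=1$, $H-I$ is a supermartingale. The number of outcomes
$1$ has compensator $\lambda I$, and it differs by at most one from the
number of votes at which $b(u-)=1$. Thus, for bounded stopping times $S$,
\begin{equation}\label{HI}
E[H(S)]\;\le\;C+E[I(S)]\;,\qquad
\Big|E[I(S)]-E\Big[\int_0^Sb(u)\,du\Big]\Big|\;\le\;\frac1\lambda\;.
\end{equation}

\section{Extinction of the seeds and the number of runs}\label{sec4}

\begin{lemma}\label{up}
If $p=2$, then $\limsup_{T\to\infty}T^{-1}(\log T)\,\bb Q[I(T)]\le\pi$.
\end{lemma}

\begin{proof}
Take $N=\infty$, $\xi(0)$ full and $t=T^\delta$. Consider the nucleations
in $[T^\delta,T^{1-\delta}]$, and discard those which share a label with
another one. By Lemma \ref{iso}, the expected number discarded is $o(1)$.
By monotonicity, the seed of a nucleation is contained in the process
started at time $0$ from its two labels. By \eqref{disj}, at any time at
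most one of the remaining seeds is winning. The sum of their variables
$I(T)$ is therefore at most $T+T^{1-\delta}$. Take expectations. By Lemma
\ref{int},
\[
(1+o(1))\;\bb Q[I(T)]\int_{T^\delta}^{T^{1-\delta}}\frac{dr}{\pi r}
\;\le\;(1+o(1))\,T\;.
\]
It remains to let $\delta\to0$.
\end{proof}

\begin{lemma}\label{ext}
If $p=2$, then $\bb Q[\,b(u)=1\text{ for some }u\ge T\,]\le C/\log T$ for
$T\ge2$. In particular, on the half-line every seed is almost surely empty
after a finite time.
\end{lemma}

\begin{proof}
Let $D(T)$ be the total length of the $0$-runs which end by time $T$. We
first claim that
\begin{equation}\label{thou}
\bb Q[D(T)]\;\le\;C\,(1+\bb Q[I(T)])\;.
\end{equation}
Let $\alpha_s$ be the age at time $s$ of the current run. In a finite run,
the times $s$ such that the run ends in $[s+\alpha_s,s+2\alpha_s]$ fill
one sixth of its length. Put
\[
w_r(x)=\sum_{y\in W}q_r(x,y)\;,\qquad Z(s,r)=\sum_xw_r(x)\,\zeta_x(s)\;.
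\]
If $b(s)=0$, by \eqref{end} and \eqref{lig} the conditional probability
that the run ends in $s+dr$ is at most $\lambda Z(s,r)^2\,dr$. Hence,
\[
\bb Q[D(T)]\;\le\;6\lambda\,\bb Q\Big[\int_0^Tds
\int_{\alpha_s}^{2\alpha_s}Z(s,r)^2\,dr\Big]\;.
\]
By Dynkin's formula,
\[
Z(s,r)\;=\;Z(0,r+s)\;+\;\lambda\int_0^sw_{r+v}(1)\,g(s-v)\,dv\;+\;Y(s,r)\;,
\]
where $Y(s,r)$ is the final value of a mean-zero martingale. We estimate
the contribution of each term.

The first term is at most $C(1+r+s)^{-3/2}$, which is square integrable in
$(s,r)$.

Let $g^*$ be the Hardy--Littlewood maximal function of
$g\mathbf 1_{[0,T]}$. Since $w_{r+v}(1)\le C(1+r+v)^{-3/2}$, the second
term is at most $C(1+r)^{-1/2}g^*(s)$. The integral of its square over
$[\alpha_s,2\alpha_s]$ is at most $Cg^*(s)^2$. By the maximal inequality
in $L^2$, and because $g^2=g$, $\int_0^Tg^*(s)^2\,ds\le CI(T)$.

For the third term, the martingale has quadratic variation
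\[
\int_0^s\Big\{\sum_x[w_{r+v}(x+1)-w_{r+v}(x)]^2(\zeta_x-\zeta_{x+1})^2
+\lambda\,w_{r+v}(1)^2(g-\zeta_1)^2\Big\}\,dv\;,
\]
where $\zeta$ and $g$ are taken at time $s-v$. As
$\int_0^\infty q_u(y,x)\,du\le h(y)$, Duhamel's formula gives
$\int_0^T\bb Q[\zeta_x(s)]\,ds\le C(1+\bb Q[I(T)])$, uniformly in $x$. Let
$\ms E(w)=\sum_x[w(x+1)-w(x)]^2+\lambda w(1)^2$. Then
\[
\int_0^T\bb Q[Y(s,r)^2]\,ds\;\le\;C(1+\bb Q[I(T)])
\int_0^\infty\ms E(w_{r+v})\,dv\;.
\]
The last integral equals $\frac12\sum_xw_r(x)^2\le C(1+r)^{-3/2}$, which
is integrable over $r\ge0$. This proves \eqref{thou}.

The last time in $[0,2T]$ at which $b=1$ is at most
$D(2T)+\int_0^{2T}b(u)\,du$. Suppose that it is smaller than $T$ and that
$b=1$ at some later time. Then two particles of $\zeta(T)$ are in $W$ at a
vote after time $2T$. By Markov's inequality, \eqref{thou}, Lemma
\ref{mass} and \eqref{HI},
\[
\bb Q[\,b(u)=1\text{ for some }u\ge T\,]\;\le\;
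\frac CT\,(1+\bb Q[I(2T)])\;.
\]
The bound now follows from Lemma \ref{up}. Thus finitely many particles
are created, and by recurrence each one is eventually killed.
\end{proof}

We return to general $p\ge2$.

\begin{lemma}\label{runs}
Let $\delta>0$. Uniformly in $N\le\infty$ and in the initial state:
\begin{itemize}
\item[(a)] $E[R(T)]\le C_\delta T^\delta$ for $1\le T\le N^p(\log N)^3$.
\item[(b)] For large $T\le N^2$, with probability at least
$c_\delta T^{-\delta}$, at most $T^{2\delta}$ outcomes in $[0,T]$ differ
from $\phi(\eta(0))$.
\item[(c)] If $p\ge3$ and $N=\infty$, with probability at least $c$ no
outcome ever differs from $\phi(\eta(0))$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\delta\le1/4$, that $N$ is large and that
$\phi(\eta(0))=0$. We describe a \emph{trial}.

Fix $n>m$. The holes form a winning set. By a permutation of the labels of
$\{1,\dots,n\}$, we can bring any particle of this interval to site $1$
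and keep holes on a winning set. A vote then removes this particle.
Repeating this operation, we see that with probability at least $c(n)>0$
all outcomes in $[0,1]$ are $0$ and $\{1,\dots,n\}$ is empty at time $1$.
If this does not happen the trial ends. Otherwise restart the clock and
the background, and call \emph{alarm} a vote at which $\xi$ is winning.
Given $t_0$, we can choose $n$ so that an alarm before time $t_0$ is as
unlikely as we wish.

If $p\ge3$, end the trial at the first alarm. By \eqref{old}, the expected
number of alarms in $[t_0,c_0N^p]$ is at most $1/4$ if $t_0$ is large and
$c_0$ small. The trial thus lasts for a time $c_0N^p$ with probability at
least $c$. This proves (b) and (c) in this case.

Let $p=2$, and fix $T_0$. An alarm at time $\tau$ is \emph{harmless} if
$\xi(\tau-)\cap W$ is a set $A\in\ms W$, the seed of $(\tau,A)$ is empty
at time $\tau+T_0$, and no other particle of $\xi$ visits $W$ during
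$[\tau,\tau+T_0]$. If $\eta=\xi$ just before a harmless alarm, the
outcomes in $[\tau,\tau+T_0]$ are those of the seed, and $\eta=\xi$ again
at time $\tau+T_0$. End the trial a time $T_0$ after the first alarm which
is not harmless.

Let $G_k$ be the event that all alarms before time $4^{k+1}$ are harmless,
where $4^k\le N^2$. By \eqref{old}, given the marks up to time $4^{k-1}$,
the expected number of alarms in $[4^k,4^{k+1})$ which are not harmless is
at most
\[
C\max_{A\in\ms W}P[\text{the seed of $(0,A)$ is not empty at time }T_0]
\;+\;C(T_0)\,2^{-k}\;.
\]
By Lemma \ref{ext}, we can choose $T_0$, and then $k_0$, so that this is
at most $\delta/2$ for $k\ge k_0$ and large $N$. For large $k$, $G_{k-3}$
is determined by the marks up to time $4^{k-1}$. Therefore,
$P[G_k]\ge P[G_{k-1}]-(\delta/2)P[G_{k-3}]$. Choose $n$ so that
$P[G_{k_0+2}]\ge1-\delta$. By induction, as in the proof of the Lov\'asz
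local lemma, $P[G_k]\ge(1-\delta)P[G_{k-1}]$ for all $k$. Hence the trial
lasts for a time $T\le N^2$ with probability at least
$c_\delta T^{-\delta}$.

During the trial, an outcome $1$ occurs only in the first unit of time or
within a time $T_0$ after an alarm. By \eqref{old}, the expected number of
these outcomes up to time $T$ is at most $C_\delta\log(1+T)$. Markov's
inequality gives (b).

To prove (a) for $T\le c_0N^p$, where $c_0=1$ if $p=2$, start a new trial
whenever one ends, for the value which is winning at that time. The
expected number of trials begun before $T$ is at most $C_\delta T^\delta$.
Given the past, each contains on average at most $C_\delta\log(1+T)$ runs.
As $\delta$ is arbitrary, (a) follows. For larger $T$, split $[0,T]$ into
intervals of length $c_0N^p$.
\end{proof}

Apply \eqref{end} and \eqref{old} at the start of each run. For
$L\le N^2$, we obtain
\begin{equation}\label{cont}
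P[\text{some run started in $[0,T]$ has length in }[L,L+t]\,]
\;\le\;C\,E[R(T)]\;\frac tL\;.
\end{equation}

Define the survival function of a seed by
\[
\mf s(L)\;=\;\bb Q[\text{some $1$-run has length at least }L]\;.
\]
Lemmata \ref{ext} and \ref{runs} yield, for every $\delta>0$ and $L\ge2$,
\begin{equation}\label{sb}
c_\delta L^{-\delta}\le\mf s(L)\le\frac C{\log L}\quad\text{if }p=2\;,
\qquad\kappa:=\lim_{L\to\infty}\mf s(L)>0\quad\text{if }p\ge3\;.
\end{equation}
In particular, errors of size $L^{-c}$ are negligible with respect to
$\mf s(L)$.

\section{Superposition of the seeds}\label{sec5}

We show in this section that the seeds interact neither with each other
nor with the background. Recall the scales \eqref{sc}. A seed is
\emph{successful} if one of its $1$-runs reaches length $\ell_3$ by time
$\ell_2$. A nucleation is successful if its seed is. A seed \emph{fades at
time} $\sigma\le\ell_2/2$ if $b=0$ on $[\sigma,\infty)$, and no vote after
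time $\ell_2$ finds in $W$ a particle of $\zeta(\sigma)$ together with
another $\sigma$-old label.

\begin{lemma}\label{fade}
With probability at least $1-t^{-c}$, a seed is successful or fades.
\end{lemma}

\begin{proof}
Let $S$ be the minimum of $\ell_2$ and of the first time a $1$-run reaches
length $\ell_3$. Then $\int_0^Sb(u)\,du\le\ell_3R(\ell_2)$. By Lemma
\ref{runs} and \eqref{HI}, outside an event of probability $t^{-c}$,
\[
R(\ell_2)\;\le\;t^{\eps/4}\;,\qquad
\sup_{u\le S}H(u)\;\le\;\ell_3\,t^{\eps/4}\;.
\]
Let $u_0=\ell_3t^{\eps/2}$. Apply Lemma \ref{mass} at each time
$\sigma\le\ell_2$ at which a run starts and $H(\sigma)\le\ell_3t^{\eps/4}$.
Outside an event of probability $Ct^{-\eps/4}E[R(\ell_2)]$, for all these
$\sigma$, no vote after time $\sigma+u_0$ finds in $W$ a particle of
$\zeta(\sigma)$ and another $\sigma$-old label.

Suppose that all this holds and that the seed is not successful. Some run
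occupies at least $\ell_2t^{-\eps/4}/2>u_0$ units of time in
$[0,\ell_2/2]$. As $u_0>\ell_3$, it is a $0$-run. By \eqref{end} it never
ends, and the seed fades at its starting time.
\end{proof}

By this lemma and by locality,
\begin{equation}\label{succ}
\sum_{A\in\ms W}\nu(A)\,P[\text{the seed of $(0,A)$ is successful}]
\;=\;\mf s(\ell_3)+O(t^{-c})\;.
\end{equation}
Let $\tau^*$ be the time of the first successful nucleation after time $t$.

\begin{proposition}\label{sup}
Outside an event of probability $t^{-c}$, the following holds. Suppose
that all outcomes in $[0,t]$ are $0$. Then, up to time
$T\wedge(\tau^*+\ell_2)$, the outcomes in the interval
$[\tau,\tau+\ell_2]$ which follows a nucleation are those of its seed, and
all other outcomes are $0$.
\end{proposition}

\begin{proof}
Fix a nucleation $(\tau,A)$ with $\tau\in[t,T]$, and let $\zeta$ be its
seed. Call a vote in $(\tau,\tau+\ell_2]$ \emph{critical} if $W$ contains
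two $\sigma$-old labels, where $\sigma$ is the starting time of the run of
$\zeta$ in progress just before the vote. By \eqref{old} and Lemma
\ref{runs}, the expected number of critical votes is $t^{o(1)}$. They
depend only on $A$ and on the marks after $\tau$.

Let $\ms D$ be the set of $(\tau-\ell_1)$-old labels which lie outside $A$
at time $\tau$. Call the nucleation \emph{disturbed} if a label of $\ms D$
is in $W$ at a critical vote. By locality and Lemma \ref{palm} with
$\ell=\ell_1$, the intensity of disturbed nucleations is at most
$t^{o(1)}(\ell_2/\ell_1)^{1/2}J(\tau)^p$.

Recall that $\int_t^TJ(r)^p\,dr=t^{o(1)}$. By this estimate and by Lemmata
\ref{iso} and \ref{fade}, outside an event of probability $t^{-c}$ the
following holds in $[t,T]$:
\begin{itemize}
\item[--] no nucleation is disturbed, and no label born at $N-1$ after a
nucleation reaches $W$ within a time $\ell_2$;
\item[--] the nucleations are more than $2\ell_1$ apart, and no vote finds
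more than $p$ particles of $\xi$ in $W$;
\item[--] the seed of every unsuccessful nucleation fades.
\end{itemize}
On this event, consider the first vote which contradicts the statement.

Suppose that it lies in $(\tau,\tau+\ell_2]$ for a nucleation $(\tau,A)$.
Just before time $\tau$, every particle of $\eta$ belongs to $\xi$ or was
born within a time $\ell_2$ after an earlier nucleation. It is therefore
$(\tau-\ell_1)$-old. Hence, until the vote in question, the particles of
$\eta\setminus\zeta$ which visit $W$ belong to $\ms D$. As
$\zeta\subset\eta$, at this vote $\phi(\eta)=1$ and $\phi(\zeta)=0$, and
$W$ contains a label of $\ms D$. Let $\sigma$ be the start of the run of
$\zeta$ in progress. If it is a $0$-run, the particles of $\eta$ in $W$
are $\sigma$-old. If it is a $1$-run, the holes of $\zeta$ in $W$ are
$\sigma$-old. Both sets are winning, and so have at least two elements.
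The vote is thus critical and the nucleation disturbed, a contradiction.

Suppose now that the vote lies outside these intervals, so that its
outcome is $1$. All earlier seeds have faded. If a particle in $W$ belongs
to an earlier seed, take the last such seed, and let $\sigma$ be the time
at which it faded. This particle was in the seed at time $\sigma$. The
other particles in $W$, of which there is at least one, belong to $\xi$ or
to seeds which faded by time $\sigma$. They are $\sigma$-old, which
contradicts the definition of fading. Otherwise the particles in $W$ are
exactly $p$ particles of $\xi$, which belong to no earlier seed. Their
first meeting has outcome $1$. It thus occurs after time $t$ and is a
nucleation, and so it is the vote in question. This is again a
contradiction.
\end{proof}

The next result states that a long run is hard to reverse.

\begin{lemma}\label{pers}
Let $L\le N^2$, $t=L^{1-\eps}$ and $t\le U\le T$, with $T$ as in
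\eqref{sc}. Let $\sigma\in[0,T]\cup\{\infty\}$ be a stopping time at
which, if it is finite, a run reaches length $L$. Let $F$ be the event
that $\sigma<\infty$ and that, in $[\sigma,\sigma+U]$, there are more than
$L^{\eps/4}$ runs or a run of the opposite value reaches length $L$. Then
$P[F]\le\Gamma\,P[\sigma<\infty]+L^{-c}$, where
\[
\Gamma\;=\;C\,\mf s(L^{1-4\eps})\int_t^UJ(r)^p\,dr\;.
\]
If $p=2$ and $N=\infty$, one may take
$\Gamma=(1+o(1))\,\pi^{-1}\,\mf s(L^{1-4\eps})\log(U/t)$.
\end{lemma}

\begin{proof}
By Lemma \ref{runs} and \eqref{cont}, outside an event of probability
$L^{-c}$, $R(2T)\le L^{\eps/4}$ and the run continues until time
$\sigma+t$. By symmetry, suppose that it is a $0$-run. Restart the clock
and the background at time $\sigma$. By Proposition \ref{sup}, outside a
further event of probability $L^{-c}$, $F$ requires a successful
nucleation in $[t,U]$. As $\ell_3\ge L^{1-4\eps}$, by \eqref{succ} the
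expected number of these is at most $\Gamma$. For the last assertion,
observe that enlarging $\xi(0)$ only adds nucleations, and apply Lemma
\ref{int} in case (i).
\end{proof}

\section{The survival function in the critical case}\label{sec6}

\begin{proposition}\label{crit}
If $p=2$, then $\lim_{L\to\infty}\mf s(L)\log L=\pi$.
\end{proposition}

\begin{proof}
Under $\bb Q$, let $\sigma$ be the first time a $1$-run reaches length
$L$. By Lemma \ref{fade} with $\ell_3=L$,
$\bb Q[L^{1+2\eps}<\sigma<\infty]\le L^{-c}$. Redefine $\sigma=\infty$ on
this event. Put $y(L)=\pi^{-1}\mf s(L)\log L$.

We start with the upper bound. Apply Lemma \ref{pers} with
$U=T=L^{1+3\eps}$. By \eqref{sb}, $\Gamma\le C\eps$. On
$\{\sigma<\infty\}\setminus F$ we have
$\int_0^Tb(u)\,du\ge T-L^{1+2\eps}-L^{1+\eps/4}$. By \eqref{HI}, for large
$L$,
\[
\bb Q[I(T)]\;\ge\;(1-C\eps)\,\mf s(L)\,T\;.
\]
Since $\eps$ is arbitrary, Lemma \ref{up} gives $\limsup_Ly(L)\le1$.

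We turn to the lower bound. Let $2\eps\le\gamma\le1/4$, and apply Lemma
\ref{pers} with $U=T=L^{1+\gamma+\eps}$. On
$\{\sigma<\infty\}\setminus F$, some $1$-run has length at least
$L^{1+\gamma}$. Hence,
\begin{equation}\label{flow}
\mf s(L^{1+\gamma})\;\ge\;\mf s(L)\Big\{1-\frac{(\gamma+2\eps)\log L}{\pi}
\;\mf s(L^{1-4\eps})-o(1)\Big\}\;.
\end{equation}
For small $\eps$, use this first with $L^{1-4\eps}$ in place of $L$ and
with $1+\gamma=1/(1-4\eps)$. By \eqref{sb}, we get
$\mf s(L^{1-4\eps})\le(1+C\eps)\,\mf s(L)$ for large $L$. Inserting this
bound in \eqref{flow} gives, for all $L\ge L_0$,
\[
y(L^{1+\gamma})\;\ge\;\Phi(y(L))\;,\qquad
\Phi(y)=(1+\gamma)\,y\,(1-\gamma y-C\eps)\;.
\]
Fix $\gamma$ and take $\eps$ small. The map $\Phi$ is increasing on
$[0,3/2]$, an interval which contains $y(L)$ if $L_0$ is large. It has the
fixed point $y^*=(1+\gamma)^{-1}-C\eps/\gamma$, which attracts $(0,y^*]$.
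As $y$ is bounded away from zero on $[L_0,L_0^{1+\gamma}]$, iteration
yields $\liminf_Ly(L)\ge y^*$. Let $\eps\to0$ and then $\gamma\to0$.
\end{proof}

\section{Proofs of Theorems \ref{mt1}, \ref{mt2} and \ref{mt3}}\label{sec7}

In this section $0<\beta<1$, $N\to\infty$, and
\[
L=N^{2-\eps}\;,\qquad t=L^{1-\eps}\;,\qquad T=N^p(\log N)^2\;.
\]
By Proposition \ref{crit} and \eqref{sb}, for every $p\ge2$ and large $N$,
\begin{equation}\label{rate}
\mf s(\ell_3)\,N^{-p}\;=\;(1+O(\eps))\,\theta_N^{-1}\;.
\end{equation}

\begin{lemma}\label{expo}
Fix $K>0$. For large $N$, uniformly in $\xi(0)$ and in $u\le K$,
\[
\big|\,P[\tau^*>u\theta_N]-e^{-\beta^pu}\,\big|\;\le\;C_K\,\eps\;.
\]
\end{lemma}

\begin{proof}
Let $M=(\log N)^{1/4}$. Divide time into blocks of length
$M^2N^2=o(\theta_N)$. The \emph{core} of a block is obtained by removing
an interval of length $MN^2$ at each end. By \eqref{succ}, the expected
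number of successful nucleations in $[t,K\theta_N]$ outside the cores is
at most
\[
C\,\mf s(\ell_3)\Big\{\int_t^{K\theta_N}r^{-p/2}\,dr
+\frac{K\theta_N}{MN^p}\Big\}\;\le\;C\eps+o(1)\;.
\]

Let $n$ be the number of successful nucleations in a given core. It is
determined by the end of the block. Condition on the past at the beginning
of the block. By Lemma \ref{int} in case (ii), \eqref{succ} and
\eqref{rate},
\[
E[n]\;=\;(1+O(\eps))\,\beta^pM^2N^2/\theta_N\;.
\]
We claim that $E[n(n-1)]\le C\eps\,E[n]$. By Lemma \ref{iso}, the pairs at
distance at most $2\ell_1$ contribute $o(E[n])$. The success of a
nucleation at time $\tau$ is decided by time $\tau+\ell_2$. Given the past
at that time, the expected number of successful nucleations in the block
after time $\tau+2\ell_1$ is at most
\[
C\,\mf s(\ell_3)\int_{\ell_1}^{M^2N^2}J(r)^p\,dr\;\le\;C\eps+o(1)\;.
\]
This proves the claim. Therefore, whatever the past,
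$P[n\ge1]=(1+O(\eps))\beta^pM^2N^2/\theta_N$. To complete the proof,
multiply the conditional probabilities of $\{n=0\}$ over the blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
Let $B_N(v)$ be the value of the last run which has reached length $L$ by
time $v$. Let $S_0$ be the first time at which $B_N$ is defined, and
$S_1<S_2<\cdots$ its jump times. The time in $[0,T]$ during which $B_N$ is
undefined or differs from $b$ is at most $LR(T)$. By Lemma \ref{runs} its
expectation is $o(N^2)$. In particular, $S_0/N^2\to0$ in probability.

Fix $K$ and $k\ge0$. Suppose that $S_k\le K\theta_N$ and, by symmetry,
that $B_N(S_k)=0$. Restart the clock and the background at $S_k$. By
\eqref{cont} and Proposition \ref{sup}, outside an event of vanishing
probability, no $1$-run reaches length $\ell_3$ before time
$\tau^*\wedge T$, and, if $\tau^*\le K\theta_N$, one does by time
$\tau^*+\ell_2$. At that moment apply Lemma \ref{pers}, with $\ell_3$ in
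place of $L$ and $U=N^2$. Here $\Gamma\le C\eps+o(1)$. Outside $F$, a
$1$-run reaches length $L$ within the next $N^2$ units of time. Hence,
outside an event of probability $C\eps+o(1)$,
\[
\big|\,(S_{k+1}-S_k)\wedge K\theta_N-\tau^*\wedge K\theta_N\,\big|
\;\le\;2N^2\;.
\]
By Lemma \ref{expo} and its mirror version, the holding times of
$B_N(u\theta_N)$ are thus approximately independent exponential variables
with parameters $\beta^p$ and $(1-\beta)^p$. Consequently, up to an error
which vanishes as $N\to\infty$ and then $\eps\to0$, the finite-dimensional
distributions of $B_N(u\theta_N)$, $u>0$, are those of the chain $B$
started from the law of $B_N(S_0)$. Up to such an error in probability,
$B_N$ is also constant on $[v-KN^2,v]$, where $v=u\theta_N$ and $u>0$ is
fixed.

It remains to relate the profile to $B_N$. For $i=0,1$, let $\xi^i$ start
from $\eta(v-KN^2)$ and evolve with all outcomes forced to be $i$. The
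mean of $\xi^i_x(v)$ is within $Ce^{-cK}+o(1)$ of $\bar u_i(x/N)$, and
given the starting state the occupation variables are negatively
correlated, by \eqref{lig}. Thus $\mf m_N(\xi^i(v))\to\bar u_i$ in
probability, as $N\to\infty$ and then $K\to\infty$.

If $B_N=i$ on $[v-KN^2,v]$, then $\eta(v)$ and $\xi^i(v)$ differ only at
labels born at votes whose outcome differs from $B_N$. The expected number
of such votes in $[0,T]$ is at most $(1+\lambda L)E[R(T)]=o(N^2)$. A label
born at site $1$ at time $v-r$ is alive at time $v$ with conditional
probability at most $Cr^{-1/2}$. Treating separately $r\ge\delta N^2$ and
$r<\delta N^2$, we bound the expected number of discrepancies by
$o(N^2)/(\sqrt\delta N)+C\sqrt\delta N$. As $\delta$ is arbitrary, it is
$o(N)$.

To conclude, extract a subsequence along which the law of $B_N(S_0)$
converges for each $\eps$ in a sequence which tends to $0$. Then let
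$K\to\infty$ and $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
Start the process from $\mu_N$. By Theorem \ref{mt2}, any limit point of
the law of $\mf m_N$ is the law of $\bar u_{B(u)}$ for all $u>0$. Let
$u\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt3}]
Fix integers $K$ and $1/\delta$, both large. Divide $[0,KN^2]$ into
periods of length $\delta N^2$. Give the $k$-th period a value
$i_k\in\{0,1\}$, in such a way that $|i_1+\dots+i_k-ak|\le1$ for all $k$.

Consider the $k$-th period, and an arbitrary state at its beginning. By
Lemma \ref{int} in case (iii), or its mirror version, and by monotonicity,
with probability at least $cN^{-p}$ we have $\phi(\eta)=i_k$ after a time
$\delta^2N^2$. By Lemma \ref{runs}(b), with conditional probability at
least $N^{-1}$, at most $\sqrt N$ outcomes in the rest of the period
differ from $i_k$. Hence this happens in all the periods with probability
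at least $N^{-C}$, where $C$ depends on $K$ and $\delta$.

Let $\xi^-$ start from the empty configuration, with the outcomes forced
to be $0$ in the initial part of each period and $i_k$ in the rest. Define
$\xi^+$ in the same way, starting from the full configuration and with
outcomes $1$ in the initial parts. On the previous event,
$\xi^-\subset\eta\subset\xi^+$ at time $KN^2$, up to $O(\sqrt N)$ sites.

Let $G\ge0$ be continuous. By Dynkin's formula, at time $KN^2$ the
integral $\int G\,d\mf m_N(\xi^\pm)$ differs from its mean by the final
value of a martingale whose jumps and predictable quadratic variation are
bounded by $C/N$. A deviation of fixed size thus has probability at most
$Ce^{-cN}$, which is negligible with respect to $N^{-C}$. The means of
$\xi^\pm$ solve the discrete heat equation with the prescribed boundary
data, and these data converge weakly to $a$ as $\delta\to0$. Hence the
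means of both integrals converge to $\int G\,\bar u_a\,dx$ as
$N\to\infty$, $\delta\to0$ and $K\to\infty$.

For suitable $K$ and $\delta$, we conclude that
$\mf m_N(\eta(KN^2))\in\ms O$ with probability at least $N^{-C}$,
uniformly in the initial state. Integrate this bound with respect to
$\mu_N$.
\end{proof}

\end{document}
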